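\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Density of states on random regular graphs]{The rate of convergence of the density of states for random Schr\"odinger operators on random regular graphs}
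\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Anderson model on a random regular graph of fixed degree with $n$ vertices, where the potential has a density with bounded support. We prove that, for almost all graphs, the disorder-averaged integrated density of states differs from that of the infinite tree by at most $C\log^2(n)/n$. The previous bound was of order $1/\log n$, and the new one is optimal up to the logarithmic factor.

Without the disorder average, the number of eigenvalues in any interval satisfies a Bernstein inequality with an error of Poisson size. Both results hold at every disorder strength and uniformly in the energy.
\end{abstract}

\maketitle

\section{Introduction}

Wigner's semicircle law \cite{Wig} describes the eigenvalues of a large random matrix on the macroscopic scale. Much of the later progress rests on local laws, which show that the same density governs the number of eigenvalues in intervals barely longer than the mean spacing.

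For the adjacency matrix of a random regular graph of fixed degree, the macroscopic law is due to McKay \cite{McK}. Local laws down to the scale $1/n$, up to logarithms, were proved by Bauerschmidt, Huang, and Yau \cite{BHY} and by Huang and Yau \cite{HY}. Bulk universality has recently been obtained in \cite{HHW,OA1}. These proofs use that the Green function of the infinite regular tree is an explicit deterministic function.

In the Anderson model one adds an independent random potential at each vertex. The Green function of the tree is then random, and its behavior changes at the mobility edge. Geisinger \cite[Theorem 2.3]{Gei} proved that the disorder-averaged integrated density of states converges to that of the tree at rate $1/\log n$, provided the potential has a bounded density with bounded support. He named $1/n$ as the desired rate. Later work treats particular regimes: Poisson statistics under strong localization \cite{GeiP}, quantum ergodicity at weak disorder \cite{AS}, the mobility edge for Gaussian disorder and large degree \cite{LL}, a comparison of densities of states at large girth for strong and locally analytic disorder \cite{Kam}, and GOE statistics for weak uniform disorder inside the unperturbed band \cite{OA2}. For general disorder and energy we know of no improvement on the logarithmic rate.

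In this article we obtain the rate $1/n$ up to a factor $\log^2 n$ (Theorem \ref{thm:mean}). We also bound the fluctuations of the eigenvalue count in all intervals (Theorem \ref{thm:count}). The disorder strength and the energy are arbitrary, and the density of the potential may be unbounded.

The proofs do not distinguish between localized and extended states, because the density of states involves only harmonic functions of the Green function. We show that on such functions the recursion of Abou-Chacra, Anderson, and Thouless \cite{AAT} is linearly stable at every energy. To transfer this to the finite graph we move the potential into the complex plane, at the price of a sparse set of exceptional sites. The resulting absorption removes all resonances.

Several ingredients are borrowed. The passage between real and complex solutions of the recursion by means of Cauchy laws appears in Miller and Derrida \cite{MD}. Acosta and Klein \cite{AK} studied the averaged recursion near Cauchy disorder, and Froese, Hasler, and Spitzer \cite{FHS} used its hyperbolic geometry. Complex deformation of the potential is classical at strong disorder \cite{CFS}. Switching the boundary edges of a neighborhood is the local resampling of \cite{BHY,HY}. Our concentration argument combines the Herbst method \cite{Led} with exchangeable pairs, in the spirit of Chatterjee \cite{Cha}.

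The results are stated in the next section. Section \ref{sec:tree} contains the stability estimate on the tree. In Section \ref{sec:exp} we derive an approximate recursion on the finite graph, and in Section \ref{sec:rate} we complete the proofs. Two elementary lemmas are collected in the appendix.

\section{Notation and results}
\label{sec:results}

Fix $d\ge3$, and let $n>d$ with $nd$ even. Let $G_n$ be a simple $d$-regular graph on $n$ vertices, chosen according to the uniform measure $\mathcal P_{n,d}$, and let $A_n$ be its adjacency matrix. We study
\[
H_n(V)=A_n+V ,
\]
where $V$ is multiplication by independent random variables $\omega_x$ with common density $\rho$. The only assumption is that $\supp\rho\subset(-\rho_0,\rho_0)$ for some $\rho_0<\infty$. We write $\E$ for the expectation over the potential, and $\mathcal N_I$ for the number of eigenvalues of $H_n(V)$ in $I\subset\R$. Thus $\E[\mathcal N_I]$ still depends on the graph.

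On the infinite $d$-regular tree $\mathcal T_d$, the density of states is
\[
\sigma_\rho(I)=\E\big(\delta_x,\chi_I(A_{\mathcal T_d}+V)\delta_x\big).
\]
Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $d$ and $\rho$. We set $K=d-1$ and $R=d+\rho_0$, so that all spectra lie in $[-R,R]$.

\begin{theorem}
\label{thm:mean}
For every bounded interval $I\subset\R$ and every $t\ge1$, the estimate
\begin{equation}
\label{eq:mean}
\big|\E[\mathcal N_I]-n\sigma_\rho(I)\big|\le C\,t\log(2+n|I|)
\end{equation}
holds with $\mathcal P_{n,d}$-probability at least $1-e^{-t}$.

In particular, for every $D>0$ there is a constant $C_D$ such that
\begin{equation}
\label{eq:meansup}
\sup_{E\in\R}\Big|\frac1n\E\big[\mathcal N_{(-\infty,E]}\big]-\sigma_\rho((-\infty,E])\Big|\le C_D\frac{\log^2n}{n}
\end{equation}
with $\mathcal P_{n,d}$-probability at least $1-n^{-D}$.
\end{theorem}

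\begin{rem}
By \eqref{eq:meansup}, asymptotically almost surely $|\frac1n\E[\mathcal N_I]-\sigma_\rho(I)|\le\delta|I|$ for all $\delta>0$ and all intervals with $|I|\ge C\log^2(n)/(\delta n)$. In \cite[Theorem 2.3]{Gei} this is proved for $|I|\ge C/(\delta\log n)$.

No bound $C/n$ in \eqref{eq:meansup} can hold asymptotically almost surely. Indeed, $\E\tr H_n(V)^3-n\int\lambda^3\sigma_\rho(d\lambda)$ is six times the number of triangles in $G_n$, and this number is asymptotically Poisson \cite{Wor}. We do not determine the optimal factor in place of $\log^2n$. Nor do we address the vertex-by-vertex comparison of random spectral measures that is also contained in \cite[Theorem 2.3]{Gei}.
\end{rem}

The second result concerns a single realization of the potential.

\begin{theorem}
\label{thm:count}
For every bounded interval $I\subset\R$ and every $t\ge1$, each of the estimates
\begin{gather}
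\label{eq:count}
\big|\mathcal N_I-n\sigma_\rho(I)\big|\le C\big(\sqrt{t\,n|I|}+t\big),\\
\label{eq:dkw}
\sup_{E\in\R}\Big|\frac1n\mathcal N_{(-\infty,E]}-\sigma_\rho((-\infty,E])\Big|\le C\sqrt{t/n}
\end{gather}
holds with probability at least $1-e^{-t}$ with respect to the graph and the potential.

In particular, asymptotically almost surely $|\frac1n\mathcal N_I-\sigma_\rho(I)|\le\delta|I|$ for all $0<\delta\le1$ and all intervals with $|I|\ge C\log(n)/(\delta^2n)$.
\end{theorem}

\begin{rem}
The rate $n^{-1/2}$ in \eqref{eq:dkw} is optimal for every $\rho$, since $\tr H_n(V)=\sum_x\omega_x$ has fluctuations of order $\sqrt n$. The error in \eqref{eq:count} is that of a Poisson variable, and Poisson statistics do occur at large disorder \cite{GeiP}. The constants in both theorems come from a compactness argument and are not explicit.
\end{rem}

\section{A stability estimate on the tree}
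\label{sec:tree}

Let $\mathcal Z=\{z:|\Re z|\le5R,\ 0<\Im z\le5R\}$. For $z\in\mathcal Z$, let $P_z$ be the law of the Green function at the root of the tree in which every vertex has $K$ children. For a probability measure $Q$ on $\overline\C_+=\C_+\cup\R$, let $T_zQ$ be the law of $-1/w$, where
\begin{equation}
\label{eq:w}
w=z-\omega+\gamma_1+\dots+\gamma_K .
\end{equation}
Here the variables are independent, $\omega$ has density $\rho$, and each $\gamma_j$ has law $Q$. Then $T_zP_z=P_z$.

The \emph{balayage} of $Q$ is the measure on $\R$ obtained by replacing each point $\gamma$ with the Cauchy law of center $\Re\gamma$ and width $\Im\gamma$. We write $Q\sim Q'$ if the balayages agree, and $\|Q-Q'\|$ for their distance in total variation. Balayage preserves the integrals of bounded harmonic functions. It commutes with convolution and with $\gamma\mapsto-1/\gamma$. Hence $Q\sim Q'$ implies $T_zQ\sim T_zQ'$.

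For a bounded harmonic function $f:\C_+\to\C$ we set
\[
(Lf)(\gamma)=\E f(-1/w),
\]
where in \eqref{eq:w} we take $\gamma_1=\gamma$ and let $\gamma_2,\dots,\gamma_K$ have law $P_z$. The linearization of $T_z$ at $P_z$ is dual to $KL$. We write $\osc f=\sup_{\gamma,\gamma'}|f(\gamma)-f(\gamma')|$.

\begin{proposition}
\label{pro:tree}
There is $\vartheta<1$ such that $K^\ell\osc(L^\ell f)\le C\vartheta^\ell\osc f$ for all $z\in\mathcal Z$, all $\ell\ge1$, and all bounded harmonic $f$.
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to an eigenvalue problem.}
The measures $P_z$ are tight, because $P_z(|\gamma|>t)\le\sup_a\mathbb P(|\omega-a|<1/t)$. Hence the closure $\mathcal S$ of $\{(z,P_z):z\in\mathcal Z\}$, with the weak topology on measures, is compact. Every $(z,P)\in\mathcal S$ satisfies $T_zP=P$, and we define $L$ at such a point using $P$.

The function $Lf$ is the convolution of $f(-1/\,\cdot\,)$ with the balayage of the law of $z-\omega+\gamma_2+\dots+\gamma_K$. This balayage is the convolution of a fixed $L^1$-function with a measure that is weakly continuous on $\mathcal S$. It is therefore continuous in $L^1$. So $L$ is norm continuous on $\mathcal S$, and it depends on $P$ only through the balayage. For the same reason the balayage of $P=T_zP$ is continuous in total variation. By compactness it suffices to show that, at each point of $\mathcal S$, the operator $KL$ has spectral radius less than one on bounded harmonic functions modulo constants.

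For $|f|\le1$, the convolution with $\rho$ makes $Lf$ and $L^2f$ uniformly continuous on $\overline\C_+$, with a modulus independent of $f$. As $\gamma\to\infty$ we have $-1/w\to0$ in probability, so $L^2f(\gamma)\to Lf(0)$ uniformly in $f$. Thus $L^2$ is compact, and its range consists of functions continuous on the closed disc $\overline\C_+\cup\{\infty\}$.

It remains to show that a continuous solution of $KLf=\lambda f+\text{const}$ with $|\lambda|\ge1$ is constant. Since $\bar f$ solves an equation of the same type, it is enough to show that the holomorphic function $u=\partial f/\partial\gamma$ vanishes. With $U(w)=u(-1/w)/w^2$ we have
\begin{equation}
\label{eq:eig}
\lambda u(\gamma)=K\,\E\,U(w),\qquad\gamma_1=\gamma\in\C_+ .
\end{equation}
Here $\gamma_2,\dots,\gamma_K$ may have any law $Q\sim P$. Suppose that $u\not\equiv0$.

\emph{Step 2: An extremal argument.}
Put $\Psi(Q)=\int|u(\gamma)|\Im\gamma\,Q(d\gamma)$. By the gradient estimate and the continuity of $f$, the integrand extends continuously by zero to the boundary of the disc. The set $\{Q:Q\sim P\}$ is compact and invariant under $T_z$, and none of its elements charges $\infty$. Let $Q$ maximize $\Psi$ on this set. By \eqref{eq:eig} and the symmetry in $\gamma_1,\dots,\gamma_K$,
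\[
|\lambda|\Psi(Q)\le K\,\E\big[|U(w)|\Im\gamma_1\big]\le\E\big[|U(w)|\Im w\big]=\Psi(T_zQ)\le\Psi(Q).
\]
So equality holds throughout.

Assume $\Psi(Q)>0$. Then $Q(\C_+)>0$, and equality in the triangle inequality gives $w_0\in\C_+$ and $\alpha\in\R$ such that $e^{i\alpha}U(w_0-v)\ge0$ for $\rho$-almost every $v$. By analyticity, $\Im(e^{i\alpha}U)$ vanishes on the horizontal line through $w_0$. Since $|U(w)|\le C_f/\Im w$, it also vanishes above this line. Hence $U$ is constant and therefore zero, a contradiction.

Thus it suffices to find some $Q\sim P$ with $\Psi(Q)>0$. If $P(\C_+)>0$ we take $Q=P$, which has no atoms in $\C_+$. This covers all $z$ with $\Im z>0$.

\emph{Step 3: Real energies inside the spectrum.}
Let $z=E\in\R$ with $\dist(E,\supp\rho)<2\sqrt K$, and let $P$ be carried by $\R$. Its support in $\R\cup\{\infty\}$ is invariant under the maps $x\mapsto1/(v-E-Kx)$ with $v\in\supp\rho$. For $|v-E|<2\sqrt K$ this map is conjugate to the rotation by $2\arccos((v-E)/2\sqrt K)$. There are uncountably many such $v$ in $\supp\rho$, so one of the rotations is irrational. Hence $P$ has full support.

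Let $g$ be the density of $w$, so that $P$ has the density $p(x)=g(-1/x)/x^2$. The density of $w-\gamma_1$ dominates a continuous function $g_0\ge0$, $g_0\not\equiv0$. To obtain one, replace $\rho$ by $\min(\rho,1)$. Then $g\ge g_0*p$, which is continuous and positive everywhere. It follows that $p(x)\ge c/x^2$ for $|x|\ge1$. Using $g\ge g_0*p$ again we get $g(x)\ge c/(1+x^2)$, and therefore $p(x)\ge c/(1+x^2)$. In this step $c$ may depend on $P$.

Choose $\gamma_0\in\C_+$ with $u(\gamma_0)\ne0$. The measure $P$ dominates a small multiple of the balayage of $\delta_{\gamma_0}$. Replacing this part of $P$ by the same multiple of $\delta_{\gamma_0}$ gives $Q\sim P$ with $\Psi(Q)>0$.

\emph{Step 4: The remaining real energies.}
Let $\dist(E,\supp\rho)\ge2\sqrt K$ and $\mathcal D=\{\gamma\in\overline\C_+:|\gamma|\le K^{-1/2}\}$. If $\Re z=E$ and all $\gamma_j$ lie in $\mathcal D$, then $|w|\ge\sqrt K$, so $-1/w\in\mathcal D$. By approximation with finite trees, $P_{E+i\eta}$ is carried by $\mathcal D$. The same holds for a limit point $P^0$ as $\eta\downarrow0$. We first consider $P=P^0$.

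Let $N(y)=\sup\{|u(\gamma)|:\gamma\in\mathcal D,\ \Im\gamma\ge y\}$, so that $N(y)\le C_f/y$. For $2\sqrt K\le|\omega-E|\le7R$ we have $K/|w|^2\le1$ and $\Im(-1/w)\ge c\Im\gamma_1$ with some $c<1$. Write $\rho=\rho_1+\rho_2$ with both parts supported in this range of $\omega$, with $\rho_1$ smooth and $\|\rho_2\|_1\le c/2$. The convolution of a bounded harmonic function with $\rho_1$ has bounded gradient. So \eqref{eq:eig} gives
\[
N(y)\le\tfrac c2N(cy)+C_f .
\]
Iteration shows that $N(0+)<\infty$. Now \eqref{eq:eig} yields
\[
N(0+)\le N(0+)\,K\,\E\big[(|\omega-E|-\sqrt K)^{-2}\big].
\]
The last factor, including $K$, is less than one. Hence $u\equiv0$, and $KL$ has spectral radius less than one at $(E,P^0)$.

Finally let $(E,P)\in\mathcal S$ be arbitrary. The map $T_E^\ell$ is the diagonal of a $K^\ell$-linear map of norm one. Expanding it at $P^0$ with $\ell$ large, we find
\[
\|P-P^0\|=\|T_E^\ell P-T_E^\ell P^0\|\le\tfrac12\|P-P^0\|+C_\ell\|P-P^0\|^2 .
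\]
So $\|P-P^0\|$ is either zero or bounded below. The set of all such $P$ is connected, since it is the decreasing intersection of the compact connected sets $\overline{\{P_z:z\in\mathcal Z,\ |z-E|<r\}}$. Therefore $P\sim P^0$, which completes the proof.
\end{proof}

\section{An approximate recursion on the finite graph}
\label{sec:exp}

Throughout this section $z\in\mathcal Z$, $\eta=\Im z$, and
\[
\eps=\frac1{n\eta}.
\]
Note that $1/n\le C\eps$. All estimates are uniform in $z$.

\subsection{The configuration model and local observables}

A matching $\pi$ of the $nd$ half-edges defines a multigraph, in which a loop contributes $2$ to the adjacency matrix. For uniform $\pi$ the multigraph is simple with probability at least $c$, and on this event it has the law $\mathcal P_{n,d}$ \cite{Wor}. It therefore suffices to prove moment bounds in this model.

We use two independent potentials on the same graph, called replicas. We write $X=(\pi,V^1,V^2)$, and $\EE$ for the expectation over all random variables. As before, $\E$ averages only the potentials. The replica index is omitted when a statement holds for each replica. Put $H=A_\pi+V$ and $\Gamma=(H-z)^{-1}$.

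Let $\dist(X,X')$ be the number of half-edges whose partners differ, plus the number of vertices at which a potential differs. It bounds the rank of $H-H'$. For $0\le\theta\le1$, a \emph{$\theta$-weight} is a function $W(X)>0$ such that $\EE W=1$ and $\log W$ is $\theta$-Lipschitz for this distance. We write $\EE_W[\,\cdot\,]=\EE[W\,\cdot\,]$.

We use the bilinear form $\langle f,g\rangle=\sum_xf(x)g(x)$, and $\|f\|_U$ denotes the $\ell^2$-norm on a set $U$. If $M$ is symmetric with $\Im M\le-\eta-\one_U$, then $\psi=M^{-1}f$ satisfies the Ward inequality
\begin{equation}
\label{eq:ward}
\eta\|\psi\|^2+\|\psi\|_U^2\le\Im\langle\bar f,\psi\rangle .
\end{equation}
In particular, the $U\times U$ block of $M^{-1}$ has norm at most one.

Let $h$ be a half-edge at the vertex $b$, with partner $\pi h$ at the vertex $c$. To \emph{open} this edge means to add to $H$ the matrix
\[
\Delta_h=-\delta_b\delta_c^T-\delta_c\delta_b^T-i\delta_b\delta_b^T-i\delta_c\delta_c^T .
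\]
We define
\[
\phi_h=(H+\Delta_h-z)^{-1}\delta_b,\qquad u_h=\delta_b-\Delta_h\phi_h,\qquad r_h=-1-2i\phi_h(b).
\]
The vector $u_h$ is supported on $\{b,c\}$, and by \eqref{eq:ward}
\begin{equation}
\label{eq:basic}
\phi_h=\Gamma u_h,\qquad\|u_h\|\le C,\qquad\|\phi_h\|^2\le1/\eta,\qquad|r_h|<1 .
\end{equation}
On the tree, $r_h=(\gamma-i)/(\gamma+i)$, where $\gamma$ is the Green function at the root of the branch at $b$. We use this map to identify $\C_+$ with the unit disc. Let $Q_X$ be the empirical distribution of the pairs $(r_h^1,r_h^2)$ over all half-edges $h$, and put
\[
\PP=P_z\otimes P_z,\qquad q_X=Q_X-\PP .
\]

Let $\xi=(\xi_1,\xi_2)$ be two independent uniform half-edges. The four endpoints of their edges form the \emph{core}, and we list the vertex of $\xi_1$ first. An \emph{observable} is a product $\Phi=\Phi^1(M^1)\Phi^2(M^2)$, where $M^j$ is the $4\times4$ block of $\Gamma^j$ on the core. Here $\Phi^1$ and $\Phi^2$ are pluriharmonic functions on the symmetric matrices $M$ with $\Im M>0$, and
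\[
0\le\Phi^1\le1+\Im M_{11},\qquad0\le\Phi^2\le1 .
\]
We set $\Phi=0$ if the four vertices are not distinct. Estimates for observables extend to bounded linear combinations of them.

Let $\mathcal F$ consist of two copies of $\mathcal T_d$, each with a marked edge. We view it as four rooted trees, whose roots have depth zero and form its core. Ordering the half-edges at each vertex gives a covering map $\iota$ from $\mathcal F$ to the multigraph that sends the marked edges to those of $\xi$. Vertices of $\mathcal F$ are called sites. Observables are defined on $\mathcal F$ in the same way.

\subsection{Expansion around absorbing sites}

Let $\kappa>0$ be small. We claim that there are $0<\tau<1/2$ and a signed measure $\nu$ on $\mathcal U^2$, where $\mathcal U=\{|\zeta|\le R,\ \Im\zeta\le0\}$, such that
\begin{equation}
\label{eq:split}
(\rho\otimes\rho)(f)=(\mu\otimes\mu)(f)+\nu(f),\qquad\|\nu\|\le\kappa ,
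\end{equation}
for all $f$ that are harmonic in each variable near $\mathcal U$. Here $\mu$ is the law of $\omega-i\tau$.

To see this, let $\tilde\mu$ be the harmonic measure on $\partial\,\mathcal U$ averaged with respect to $\mu$. Its mass on the circular arc tends to zero with $\tau$. Its restriction to $\R$ is dominated by the Poisson smoothing of $\rho$, which tends to $\rho$ in $L^1$. Hence $\|\tilde\mu-\rho\|\to0$, and we take $\nu=\rho\otimes\rho-\tilde\mu\otimes\tilde\mu$.

Let $\ell\ge1$. We explore $\mathcal F$ one site at a time, in breadth-first order, according to the following rules.
\begin{itemize}
\item Sites of depth less than $\ell$ are \emph{initial} and carry the measure $\rho\otimes\rho$.
\item Every other explored site is declared either \emph{absorbing}, with measure $\mu\otimes\mu$, or \emph{exceptional}, with measure $\nu$.
\item An absorbing site with an absorbing parent is a \emph{port}. The children of ports are not explored. The children of all other explored sites are.
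\end{itemize}
A state $\cc$ of this process is called a \emph{pattern}. It is \emph{complete} if no site is left to explore. Let $|\cc|$ be the number of explored sites and $w_\cc$ the product of their measures.

We write $C_\cc$ for any quantity of the form $Ca^{|\cc|}$, where \emph{the base $a$ depends only on $d$ and $\rho_0$}. The prefactor $C$ may depend on $\tau$ and $\ell$. Only finitely many bases occur below.

Every explored site is non-absorbing or has a non-absorbing parent or grandparent. So a pattern with $j$ exceptional sites satisfies $|\cc|\le d^2(j+4K^\ell)$. There are at most $2^N$ patterns with $|\cc|=N$. Hence we can fix $\kappa$, independently of $\ell$, such that
\begin{equation}
\label{eq:sum}
\sum_\cc\|w_\cc\|\,C_\cc<\infty ,
\end{equation}
where the sum includes incomplete patterns. This also fixes $\tau$. The depth $\ell$ is chosen in Lemma \ref{lem:contr}. By Lemma \ref{lem:cycles}, the indicator $\one_\cc$ of the event that $\iota$ is injective on $\cc$ satisfies
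\begin{equation}
\label{eq:inj}
\EE_W[1-\one_\cc]\le C_\cc/n .
\end{equation}

Consider a complete pattern with $k$ ports, and let $B$ be the set of its other sites. On the event $\one_\cc=1$, delete $\iota(B)$ from the graph. Let $M$ be the $k\times k$ block of the resolvent of the remaining graph at the ports, and put
\[
S=(M-i)(M+i)^{-1}=-1-2i(M^{-1}-i)^{-1}.
\]
Then $S$ is symmetric with $\|S\|<1$. Let $\zeta$ be a point in the support of $w_\cc$. We replace the potentials on $\iota(B)$ by $\zeta$, and we subtract $i\tau$ from the original potentials at the ports.

\begin{lemma}
\label{lem:analytic}
There is $s>1$, independent of $\ell$, with the following property. After this modification an observable $\Phi$ takes the value $\Xi(S)=\Xi^1(S^1)\Xi^2(S^2)$. The functions $\Xi^j$ depend only on $\Phi,\cc,\zeta,z$. They are pluriharmonic on the symmetric matrices of norm less than $2s-1$, and there $0\le\Xi^j\le C_\cc$.
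\end{lemma}

\begin{proof}
Subtracting $i\tau$ at the ports turns $M$ into
\[
M_\tau=(M^{-1}-i\tau)^{-1}=i(1+S)\big(1+\tau-(1-\tau)S\big)^{-1}.
\]
For $\|S\|\le1+\tau$ this function of $S$ is holomorphic, bounded, and Lipschitz, with constants depending only on $\tau$. For $\|S\|\le1$ its imaginary part is non-negative. So we can choose $s$ such that $\Im M_\tau\ge-\tau/(2K)$ for $\|S\|<2s-1$.

Let $\Pi$ be the incidence matrix between $B$ and the ports. By the Schur complement formula, the resolvent on $B$ is the inverse of
\[
\mathcal H=A_B+\zeta-z-\Pi M_\tau\Pi^T .
\]
Let $B_a$ be the set of absorbing sites in $B$. The parents of ports lie in $B_a$, so $\Pi\Pi^T\le K\one_{B_a}$ and $\Im\mathcal H\le-\eta-\frac\tau2\one_{B_a}$. Thus the core block of $\mathcal H^{-1}$ is holomorphic in $S$ and has positive imaginary part. This defines $\Xi^j$.

It remains to bound $\psi(x)$, where $x$ is a core site and $\psi=\mathcal H^{-1}\delta_x$. Let $y\in B\setminus B_a$. Each child of $y$ lies in $B$. The equation $\mathcal H\psi=\delta_x$ at such a child shows that
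\[
|\psi(y)|\le a\max\{|\psi(y')|:y'\in B\text{ deeper than }y\}+C\|\psi\|_{B_a},
\]
with $a$ depending only on $d$ and $\rho_0$. Induction on the depth gives $|\psi(x)|\le C_\cc\|\psi\|_{B_a}$. As in \eqref{eq:ward}, we have $\frac\tau2\|\psi\|_{B_a}^2\le|\psi(x)|$. Hence $|\psi(x)|\le C_\cc$.
\end{proof}

From now on, $\int^*$ denotes the sum over complete patterns followed by integration with respect to $w_\cc(d\zeta)$. For a probability measure $Q$ on pairs $(r^1,r^2)$, let $Q^{\otimes k}(\Xi)$ be the mean of $\Xi$ on diagonal matrices whose $k$ pairs of entries are independent with law $Q$. We define
\[
\mathcal T_\Phi(Q)=\int^*Q^{\otimes k}(\Xi).
\]

\begin{lemma}
\label{lem:expansion}
On the forest $\mathcal F$ we have $\E\Phi=\mathcal T_\Phi(\PP)$. On the finite graph, for every $\theta$-weight,
\begin{equation}
\label{eq:expansion}
\EE_W\Phi=\int^*\EE_W\big[\one_\cc\,\Xi(S)\big]+O(\theta+\eps).
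\end{equation}
If $W$ depends only on $\pi$, the error is $O(\eps)$. If in addition $\Phi\le1$, then
\begin{equation}
\label{eq:quenched}
\EE_W\Big|\E\Phi-\int^*\one_\cc\,\E\,\Xi(S)\Big|^2\le\frac Cn .
\end{equation}
\end{lemma}

\begin{proof}
For any pattern let $J(\cc,\zeta)=\EE_W[\one_\cc\Phi^\zeta]$. Here $\Phi^\zeta$ is computed with the potentials at all explored sites replaced by $\zeta$, while $W$ keeps its original argument. Let $y$ be the next site to be explored.

We first restrict to the event that $\iota$ remains injective when $y$ is added. Since $\Phi^\zeta\le C/\eta$, this costs $C_\cc\eps$ by \eqref{eq:inj}. Next we exchange the two potentials at $\iota(y)$ with an independent sample. This preserves the measure and changes $W$ by a factor in $[e^{-\theta},e^\theta]$. As $\Phi^\zeta\ge0$, we obtain
\[
J(\cc,\zeta)=\beta\int J\big(\cc\cup\{y\},(\zeta,v)\big)\,(\rho\otimes\rho)(dv)+O(C_\cc\eps)
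\]
with a number $\beta=\beta(\cc,\zeta)\in[e^{-\theta},e^\theta]$. The integrand is harmonic in each component of $v$ for $\Im v^j<\eta$. So we may apply \eqref{eq:split} whenever $y$ is not initial.

We iterate, starting from the empty pattern. By \eqref{eq:sum} the errors add up to $O(\eps)$, and the contribution of incomplete patterns of size $N$ tends to zero as $N\to\infty$. For a complete pattern, Lemma \ref{lem:analytic} gives $J\le C_\cc$. Replacing the product of the factors $\beta$ by one therefore costs $C_\cc\theta$. At the same cost we exchange the real parts of the values $\zeta$ at the ports with the original potentials. This proves \eqref{eq:expansion}.

If $W$ depends only on $\pi$, the exchanges cost nothing, and the expansion can be carried out for fixed $(\pi,\xi)$. For $\Phi\le1$ the error is then at most $\sum_\cc\|w_\cc\|(1-\one_\cc)$, summed over all patterns. Now \eqref{eq:inj} and Minkowski's inequality give \eqref{eq:quenched}. On $\mathcal F$ there are no errors, and $S$ is diagonal with independent entries of law $P_z$.
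\end{proof}

Applied to $\Phi=\Im M_{11}$ on $\mathcal F$, the lemma shows that
\begin{equation}
\label{eq:wegner}
\Im m(z)\le C\quad\text{on }\mathcal Z,\qquad\text{where}\quad m(z)=\int\frac{\sigma_\rho(d\lambda)}{\lambda-z}.
\end{equation}
In particular, $\sigma_\rho$ has a bounded density.

For $j\in\mathbb Z$ let $r^{[j]}=r^j$ if $j\ge0$, and $r^{[j]}=\bar r^{\,|j|}$ otherwise. For $\alpha\in\mathbb Z^2$ put $e_\alpha=(r^1)^{[\alpha_1]}(r^2)^{[\alpha_2]}$ and $|\alpha|=|\alpha_1|+|\alpha_2|$. We equip signed measures with the seminorm
\[
\|q\|_*=\sum_\alpha s^{-|\alpha|}|q(e_\alpha)| .
\]
Let $\Theta$ be a function of $k$ pairs that is harmonic in each variable and bounded by $\Lambda$ on the polydisc of radius $s$. Its expansion in one pair has coefficients at most $\Lambda s^{-|\alpha|}$, and likewise for two pairs. Replacing one factor at a time, we find for probability measures $Q,Q'$ and $q=Q-\PP$ that
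\begin{equation}
\label{eq:taylor}
\begin{gathered}
|Q^{\otimes k}(\Theta)-Q'^{\otimes k}(\Theta)|\le k\Lambda\|Q-Q'\|_*,\\
\Big|Q^{\otimes k}(\Theta)-\PP^{\otimes k}(\Theta)-\sum_{j=1}^kq(\Theta_j)\Big|\le k^2\Lambda\|q\|_*^2 .
\end{gathered}
\end{equation}
Here $\Theta_j$ is the $\PP$-average of $\Theta$ over all pairs but the $j$-th, and $|q(\Theta_j)|\le\Lambda\|q\|_*$. By \eqref{eq:sum}, it follows that $\mathcal T_\Phi$ is Lipschitz for $\|\cdot\|_*$ and that
\begin{equation}
\label{eq:lin}
\mathcal T_\Phi(Q)=\mathcal T_\Phi(\PP)+\mathcal L_\Phi q+O(\|q\|_*^2),\qquad|\mathcal L_\Phi q|\le C\|q\|_*,
\end{equation}
with a deterministic linear functional $\mathcal L_\Phi$.

If the core vertices are distinct, then $r_{\xi_1}=-1-2i[(M^{-1}+\Delta_{\xi_1})^{-1}]_{11}$ is a holomorphic function of the core block $M$. Hence $\Phi=e_\alpha(r^1_{\xi_1},r^2_{\xi_1})$ is a linear combination of observables, with bounds independent of $\alpha$. For this choice we write $\mathcal T_\alpha$ and $\mathcal L_\alpha$. Note that $\mathcal T_\alpha(\PP)=\PP(e_\alpha)$.

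\begin{lemma}
\label{lem:contr}
If $\ell$ is large enough, then $\sum_\alpha s^{-|\alpha|}|\mathcal L_\alpha q|\le\frac12\|q\|_*$ for all $z\in\mathcal Z$ and all $q$ of total mass zero.
\end{lemma}

\begin{proof}
Run the exploration on a single rooted tree whose root is regarded as having an initial parent. Feed in the law $Q$ at the ports, and sum over complete patterns. This yields a signed distribution $\mathcal R(Q)$ for the pair of Green functions at the root. It has total mass one and satisfies $\mathcal R(\PP)(f)=\PP(f)$ for bounded functions $f$ that are harmonic in each variable. By the proof of Lemma \ref{lem:analytic} and by \eqref{eq:taylor}, its derivative at $\PP$ obeys
\[
|(\mathcal R'q)(f)|\le C_1\|q\|_*\sup|f| ,
\]
where $C_1$ does not depend on $\ell$. Moreover, $\mathcal R'q$ has total mass zero.

On $\mathcal F$ the patterns factorize over the subtrees rooted at depth $\ell$, and $r_{\xi_1}$ depends only on the first of the four rooted trees. Hence $\mathcal T_\alpha(Q)$ is the integral of $e_\alpha$ against the result of $\ell$ steps of the recursion, performed in both replicas and started from $\mathcal R(Q)$. Differentiation gives
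\[
\mathcal L_\alpha q=K^\ell(\mathcal R'q)\big((L^\ell\otimes L^\ell)e_\alpha\big).
\]
Changing one variable at a time, we see from Proposition \ref{pro:tree} that the last test function has oscillation at most $C_2(\vartheta/K)^\ell$, with $C_2$ independent of $\ell$. So $|\mathcal L_\alpha q|\le C_1C_2\vartheta^\ell\|q\|_*$, and the claim follows.
\end{proof}

We fix such an $\ell$ for the rest of the article.

\subsection{Switching}

Fix a complete pattern with $k$ ports. Let $g_j$ be the half-edge that leads from the parent of the $j$-th port to this port. Choose independent uniform half-edges $h_1,\dots,h_k$, and let $b_j$ and $c_j$ be the vertices of $h_j$ and $\pi h_j$. Let $\Omega$ be the event that $\iota$ is injective on $\cc$ and that the $2k$ vertices $b_j,c_j$ are distinct and lie outside $\iota(\cc)$. By \eqref{eq:inj}, $\EE_W[1-\one_\Omega]\le C_\cc/n$.

On $\Omega$, the $j$-th switching pairs $g_j$ with $h_j$ and $\pi g_j$ with $\pi h_j$. It also replaces the auxiliary half-edge $h_j$ by $\pi g_j$. The $k$ switchings are commuting involutions of $\Omega$, and they preserve the measure. Objects obtained after all of them carry a prime. The new ports are the vertices $b_j$, and $e^{-4k\theta}\le W'/W\le e^{4k\theta}$.

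We compare $S'$ with $S^0=\operatorname{diag}(r_{h_1},\dots,r_{h_k})$, which is computed in $X$. Given $X$, the mean of $\Xi(S^0)$ is $Q_X^{\otimes k}(\Xi)$.

\begin{lemma}
\label{lem:decouple}
For every $\theta$-weight,
\[
\EE_W\big[\one_\Omega\|S'-S^0\|^2\big]\le C_\cc\eps,\qquad\big|\EE_W\big[\one_\Omega\big(\Xi(S')-\Xi(S^0)\big)\big]\big|\le C_\cc\eps .
\]
\end{lemma}

\begin{proof}
Let $\hat H$ be obtained from $H$ by opening the edges of all $g_j$ and all $h_j$. Opening the corresponding edges of $X'$ gives the same matrix. Let $U$ be the set of all endpoints of these edges and $\hat\Gamma=(\hat H-z)^{-1}$. By \eqref{eq:ward}, the block of $\hat\Gamma$ on $U$ has norm at most one. Put $\hat S_{jj'}=-\delta_{jj'}-2i\hat\Gamma(b_j,b_{j'})$.

\emph{Comparison of $S'$ with $\hat S$.}
Let $\Gamma_1$ be the resolvent of $X'$ with only the edges of the $g_j$ opened. This disconnects $\iota(B)$, so $S'_{jj'}=-\delta_{jj'}-2i\Gamma_1(b_j,b_{j'})$. Opening the auxiliary edges of $X'$ adds a bounded matrix $\Delta$, supported on the set $U'$ of their endpoints. The identity $\hat\Gamma=\Gamma_1-\Gamma_1\Delta\Gamma_1+\Gamma_1\Delta\hat\Gamma\Delta\Gamma_1$ gives
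\[
|S'_{jj'}-\hat S_{jj'}|\le C\|\Gamma_1\delta_{b_j}\|_{U'}\|\Gamma_1\delta_{b_{j'}}\|_{U'} .
\]
We use $W\le e^{4k}W'$ and take the expectation in the primed variables. The vectors $\Gamma_1\delta_{b_j}$ depend only on $(X',\xi)$, and their squared norms are at most $1/\eta$. The auxiliary half-edges are independent and uniform. Hence $\EE_W[\one_\Omega\|S'-\hat S\|]\le C_\cc\eps$.

\emph{Comparison of $\hat S$ with $S^0$.}
Write $\phi_j,u_j,\Delta_j$ for $\phi_{h_j},u_{h_j},\Delta_{h_j}$, and let $\beta_j=\|\phi_j\|_{U\setminus\{b_j,c_j\}}$. Given $X$ and $h_j$, each vertex belongs to $U\setminus\{b_j,c_j\}$ with probability at most $C_\cc/n$. So $\EE_W[\one_\Omega\beta_j^2]\le C_\cc\eps$ by \eqref{eq:basic}.

The matrix $\Delta^{(j)}=\hat H-H-\Delta_j$ is bounded and supported on $U\setminus\{b_j,c_j\}$. We have $\hat\Gamma\delta_{b_j}=\phi_j-\hat\Gamma\Delta^{(j)}\phi_j$. Using this twice,
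\[
\hat\Gamma(b_{j'},b_j)=\phi_j(b_{j'})-\langle\phi_{j'},\Delta^{(j)}\phi_j\rangle+\langle\hat\Gamma\Delta^{(j')}\phi_{j'},\Delta^{(j)}\phi_j\rangle .
\]
The last term is $O(\beta_j\beta_{j'})$. For $j=j'$ so is the middle term. For $j\ne j'$ the middle term equals $-\langle\phi_{j'},\Delta_{j'}\phi_j\rangle+O(\beta_j\beta_{j'})$. In that case $\hat\Gamma(b_{j'},b_j)=\langle u_{j'},\Gamma u_j\rangle+O(\beta_j\beta_{j'})$.

Altogether,
\[
S'=S^0+N+N',\qquad\EE_W\big[\one_\Omega\|N'\|\big]\le C_\cc\eps,
\]
where $N_{jj}=0$ and $N_{jj'}=-2i\langle u_{h_j},\Gamma u_{h_{j'}}\rangle$ for $j\ne j'$. By \eqref{eq:basic}, $\EE_W\|N\|^2\le C_\cc\eps$. Since $\|S'-S^0\|\le2$, the first claim follows.

\emph{The linear term.}
By Lemma \ref{lem:analytic} and interior estimates, the first and second derivatives of $\Xi$ are bounded by $C_\cc$ on matrices of norm at most $s$. So Taylor's formula reduces the second claim to a bound on $\EE_W[\one_\Omega\Theta(S^0)N_{jj'}]$. Here $\Theta$ is the holomorphic derivative of $\Xi$ in the entry $jj'$ of one replica. We may drop $\one_\Omega$ at the cost $C_\cc\eps$, because $|N_{jj'}|\le C/\eta$.

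Condition on $X$ and on all auxiliary half-edges except $h_j$ and $h_{j'}$. Expand $\Theta$ in the products $e_\alpha(r_{h_j})e_{\alpha'}(r_{h_{j'}})$, whose coefficients are at most $C_\cc s^{-|\alpha|-|\alpha'|}$. The vectors $v_\alpha=\sum_he_\alpha(r_h)u_h$ satisfy $\|v_\alpha\|^2\le Cn$. Hence the average of $e_\alpha(r_{h_j})e_{\alpha'}(r_{h_{j'}})N_{jj'}$ over $h_j$ and $h_{j'}$ has modulus
\[
2(nd)^{-2}|\langle v_\alpha,\Gamma v_{\alpha'}\rangle|\le C\eps .
\]
Summation over $\alpha$ and $\alpha'$ completes the proof.
\end{proof}

The switching preserves the measure, so $\EE[\one_\Omega W\Xi(S)]=\EE[\one_\Omega W'\Xi(S')]$. We insert this into Lemma \ref{lem:expansion} and apply Lemma \ref{lem:decouple}. Since $|W'-W|\le C_\cc\theta W$, we arrive at the following approximate recursion.

\begin{proposition}
\label{pro:rec}
For every observable and every $\theta$-weight,
\begin{equation}
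\label{eq:rec1}
\big|\EE_W\big[\Phi-\mathcal T_\Phi(Q_X)\big]\big|\le C(\theta+\eps).
\end{equation}
If $W$ depends only on $\pi$, then more precisely
\begin{equation}
\label{eq:rec2}
\EE_W\big[\Phi-\mathcal T_\Phi(Q_X)\big]=\int^*\EE\big[\one_\Omega(W'-W)\,\Xi(S')\big]+O(\eps).
\end{equation}
\end{proposition}

\section{Bounds on the rate of convergence}
\label{sec:rate}

We write $\|\cdot\|_p$ for the $L^p$-norm with respect to $\EE$. For a bounded real function $Y(X)$ let $W_\lambda=e^{\lambda Y}/\EE e^{\lambda Y}$. If $Y$ is $\Lambda$-Lipschitz and $|\lambda|\Lambda\le1$, this is a $|\lambda|\Lambda$-weight. We use the identity
\begin{equation}
\label{eq:herbst}
\log\EE e^{\lambda Y}=\int_0^\lambda\EE_{W_t}Y\,dt .
\end{equation}
By Jensen's inequality, the entropy $\Ent W=\EE[W\log W]$ satisfies
\begin{equation}
\label{eq:ent}
\Ent W_\lambda\le|\lambda|\big(|\EE_{W_\lambda}Y|+|\EE Y|\big).
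\end{equation}

\subsection{Concentration of the empirical distribution}

\begin{lemma}
\label{lem:conc}
For $z\in\mathcal Z$ and every weight $W$ we have $\EE_W\|q_X\|_*^2\le C\eps(1+\Ent W)$.
\end{lemma}

\begin{proof}
In view of the entropy inequality $\EE_WY\le\Ent W+\log\EE e^Y$, it suffices to show that
\begin{equation}
\label{eq:tail}
\operatorname{Prob}(\|q_X\|_*>t)\le Ce^{-ct^2/\eps}.
\end{equation}
As $\|q_X\|_*\le C$, we may assume $\eps\le1$.

Let $X$ and $X'$ be any two configurations. If $h$ has the same partner in both, then $\phi_h(b)-\phi'_h(b)=\langle u_h,(\Gamma-\Gamma')u'_h\rangle$. By the singular value decomposition and the Cauchy--Schwarz inequality, the sum of the moduli over all such $h$ is at most $C$ times the trace norm of $\Gamma-\Gamma'$. This trace norm is at most $2\dist(X,X')/\eta$. So $Q_X(e_\alpha)$ is $C|\alpha|\eps$-Lipschitz, and
\[
D_\alpha=Q_X(e_\alpha)-\mathcal T_\alpha(Q_X)
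\]
is $C(1+|\alpha|)\eps$-Lipschitz. It is also bounded by $C$.

By \eqref{eq:rec1}, $|\EE_WD_\alpha|\le C(\theta+\eps)$ for all $\theta$-weights. Apply \eqref{eq:herbst} to $Y=\Re D_\alpha$ and $Y=\Im D_\alpha$. This gives
\[
\log\EE e^{\lambda Y}\le C(1+|\alpha|)\eps\lambda^2+C\eps|\lambda|
\]
as long as $W_\lambda$ is a weight by the above criterion. For larger $|\lambda|$ the same bound follows from $|Y|\le C$. Thus $\|D_\alpha\|_p\le C\sqrt{(1+|\alpha|)p\eps}$ for all $p\ge1$. Hence $D=\sum_\alpha s^{-|\alpha|}|D_\alpha|$ satisfies
\begin{equation}
\label{eq:Dtail}
\operatorname{Prob}(D>t)\le Ce^{-ct^2/\eps}.
\end{equation}

By \eqref{eq:lin} and Lemma \ref{lem:contr}, $\|q_X\|_*\le D+\frac12\|q_X\|_*+C\|q_X\|_*^2$. So there is a constant $r_0>0$ such that
\begin{equation}
\label{eq:dich}
\|q_X\|_*\le r_0\quad\Longrightarrow\quad\|q_X\|_*\le4D .
\end{equation}

We verify the hypothesis of \eqref{eq:dich} by descending along the vertical line through $z$. At height $5R$, the Neumann series shows that the neighborhood of radius $j$ determines $r_h$ up to $C2^{-j}$. Most such neighborhoods are trees by Lemma \ref{lem:cycles}. Hence $\EE q_X(e_\alpha)\to0$ as $n\to\infty$, uniformly in $\Re z$. The bounded differences inequality for independent variables and for matchings \cite[Theorem 2.19]{Wor}, applied to finitely many $\alpha$, now shows that $\|q_X\|_*\le r_0/2$ at this height with probability at least $1-Ce^{-cn}$.

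Each $r_h$ is a holomorphic function of $z$ bounded by one, both on the graph and on the tree. Therefore $\|q_X\|_*$ is a $C$-Lipschitz function of $\log\eta$. Choose a geometric sequence of heights $\eta_j$ from $5R$ down to $\eta$, with $c\le\log(\eta_j/\eta_{j+1})$ except possibly in the last step, and so fine that $\|q_X\|_*$ changes by at most $r_0/2$ in each step. By \eqref{eq:Dtail}, we have $D\le r_0/8$ at all these heights, except with probability $C\sum_je^{-cn\eta_j}\le Ce^{-c/\eps}$.

Outside the two exceptional events, \eqref{eq:dich} and induction give $\|q_X\|_*\le4D$ at $z$. Together with \eqref{eq:Dtail} and $\|q_X\|_*\le C$, this proves \eqref{eq:tail}.
\end{proof}

\subsection{Estimates for the Green function}

Fix $z_0$ with $|\Re z_0|\le2R$ and $1/n\le\Im z_0\le3R$. In this subsection $\eta=\Im z_0$ and $\eps=1/(n\eta)$. Put
\[
Z=\frac1n\Im\tr\Gamma^1(z_0)-\Im m(z_0),\qquad F=\E Z .
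\]
The function $\lambda\mapsto\Im(\lambda-z_0)^{-1}$ has total variation $2/\eta$. By interlacing, $Z$ and $F$ are therefore $2\eps$-Lipschitz. For the observable $\Phi=\Im M_{11}$ at $z_0$ we have
\begin{equation}
\label{eq:ZPhi}
\EE_WZ=\EE_W\Phi-\mathcal T_\Phi(\PP)+O(\eps).
\end{equation}

\begin{proposition}
\label{pro:Z}
For $1\le p\le1/\eps$ we have $\|Z\|_p\le C\sqrt{p\eps}$.
\end{proposition}

\begin{proof}
Let $W\propto e^{\lambda Z}$ with $\theta=2|\lambda|\eps\le1$. By \eqref{eq:ZPhi}, \eqref{eq:rec1}, the Lipschitz continuity of $\mathcal T_\Phi$, and Lemma \ref{lem:conc},
\[
|\EE_WZ|\le C\Big(\theta+\sqrt{\eps(1+\Ent W)}\Big).
\]
The case $\lambda=0$ gives $|\EE Z|\le C\sqrt\eps$. By \eqref{eq:ent} we have $\eps\Ent W\le\theta(|\EE_WZ|+C\sqrt\eps)$, and it follows that $|\EE_WZ|\le C(\theta+\sqrt\eps)$. Now \eqref{eq:herbst} with $|\lambda|=\frac12\sqrt{p/\eps}$ yields $\EE e^{|\lambda Z|}\le2e^{Cp}$. This implies the claim.
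\end{proof}

The disorder average is much smaller. The reason is that a typical switching barely changes $F$.

\begin{proposition}
\label{pro:F}
We have $\EE e^{c|F|/\eps}\le C$. In particular, $\|F\|_p\le Cp\eps$ for all $p\ge1$.
\end{proposition}

\begin{proof}
Let $W\propto e^{\lambda F}$ with $\theta=2|\lambda|\eps\le1$. This weight depends only on $\pi$. We let $z$ range over the disc $|z-z_0|\le\eta/2$, which lies in $\mathcal Z$, and define
\[
\mathfrak b=\sup_z\|\EE_Wq_X\|_*,\qquad\mathfrak v=\sup_z\EE_W\|q_X\|_*^2,\qquad\mathfrak a=\mathfrak b+\mathfrak v+\eps .
\]

\emph{Step 1: Disorder averages vary little with the graph.}
Let $\Xi^j$ be one of the factors in Lemma \ref{lem:analytic}, and let $\bar\Xi^j=P_z^{\otimes k}(\Xi^j)$ be its value on the forest. The square of a disorder average is an average over two replicas. Hence
\[
\EE_W\big|\E\,\Xi^j(S^0)-\bar\Xi^j\big|^2=\EE_W\,Q_X^{\otimes k}\big((\Xi^j-\bar\Xi^j)\otimes(\Xi^j-\bar\Xi^j)\big).
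\]
Expand the right-hand side by \eqref{eq:taylor}. The constant term vanishes. The expectation of the linear term is at most $C_\cc\mathfrak b$, and that of the remainder is at most $C_\cc\mathfrak v$. With the first bound of Lemma \ref{lem:decouple} we obtain
\begin{equation}
\label{eq:step1}
\EE_W\Big[\one_\Omega\big|\E\,\Xi^j(S')-\bar\Xi^j\big|^2\Big]\le C_\cc\mathfrak a .
\end{equation}
Since the switching preserves the measure and $W'\le e^{4k}W$, the same holds with $S$ in place of $S'$. We combine this with \eqref{eq:quenched}, \eqref{eq:sum}, and Minkowski's inequality. For every observable $\Phi\le1$ of the first replica, this gives
\begin{equation}
\label{eq:step1b}
\EE_W\big|\E\Phi-\mathcal T_\Phi(\PP)\big|^2\le C\mathfrak a .
\end{equation}

\emph{Step 2: The effect of one switching on $F$.}
Suppose that the core vertices are distinct. Let $\pi^\xi$ be the matching in which $\xi_1$ is paired with $\xi_2$ and $\pi\xi_1$ with $\pi\xi_2$. This adds to $H$ a fixed real symmetric matrix $\Delta$ on the core. Define
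\[
\Upsilon(M)=\Im\tr\big[\log(M^{-1}+\Delta)-\log(M^{-1})\big].
\]
The eigenvalues of both matrices lie in the lower half-plane, where we use the principal logarithm. So $\Upsilon$ is pluriharmonic with $|\Upsilon|\le4\pi$, and it is an observable after an affine change.

On $\mathcal F$, the matrix $M^{-1}$ is the sum of a diagonal matrix with independent identically distributed entries and the adjacency matrix of a matching of four points. The matrix $M^{-1}+\Delta$ has the same form with another matching. By symmetry, $\Upsilon$ has mean zero on $\mathcal F$. Thus \eqref{eq:step1b} gives $\EE_W|\E\Upsilon|^2\le C\mathfrak a$ throughout the disc, where $\Upsilon$ is set to zero if the core vertices are not distinct.

As a function of $z$, $\Upsilon$ is a branch of $\Im\log[\det(H+\Delta-z)/\det(H-z)]$. It is therefore harmonic in $z$, and
\[
n\big(F(\pi^\xi)-F(\pi)\big)=-\partial_{\Re z}\,\E\Upsilon\,\big|_{z=z_0}.
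\]
The gradient estimate for harmonic functions on the disc now yields
\begin{equation}
\label{eq:step2}
\EE_W\Big[\one_{\{\text{core distinct}\}}\big|F(\pi^\xi)-F(\pi)\big|^2\Big]\le C\eps^2\mathfrak a .
\end{equation}

\emph{Step 3: The error in the recursion.}
For a complete pattern, write $F'-F$ as the sum of the increments under the $k$ successive switchings. Each of them preserves the measure on $\Omega$ and changes $W$ by a factor of at most $e^4$. Given $\pi$, the pair $(g_j,h_j)$ takes any fixed value with probability at most $C_\cc/n^2$. So \eqref{eq:step2} implies $\EE_W[\one_\Omega|F'-F|^2]\le C_\cc\eps^2\mathfrak a$. As $|W'/W-1|\le e^{4k}|\lambda||F'-F|$, we get
\[
\EE_W\big[\one_\Omega|W'/W-1|^2\big]\le C_\cc\theta^2\mathfrak a .
\]

We have $\EE[\one_\Omega(W'-W)]=0$, and the replicas are independent given the graph. Hence in \eqref{eq:rec2} we may replace $\Xi(S')$ by $\E\,\Xi^1(S')\,\E\,\Xi^2(S')-\bar\Xi^1\bar\Xi^2$. The Cauchy--Schwarz inequality and \eqref{eq:step1} bound the integrand in \eqref{eq:rec2} by $C_\cc\theta\mathfrak a$. Together with \eqref{eq:lin}, this shows that
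\begin{equation}
\label{eq:step3}
\EE_W\Phi-\mathcal T_\Phi(\PP)=\mathcal L_\Phi(\EE_Wq_X)+O(\mathfrak v+\eps+\theta\mathfrak a)
\end{equation}
for all observables and all $z$ in the disc.

\emph{Step 4: Conclusion.}
Apply \eqref{eq:step3} to the functions $e_\alpha$, and sum with the weights $s^{-|\alpha|}$. By Lemma \ref{lem:contr},
\[
\mathfrak b\le\tfrac12\mathfrak b+C(\mathfrak v+\eps+\theta\mathfrak a).
\]
If $\theta$ is less than a small constant $\theta_0$, it follows that $\mathfrak a\le C(\mathfrak v+\eps)$. By Lemma \ref{lem:conc}, this is at most $C\eps(1+\Ent W)$. Since $\EE_WF=\EE_WZ$, we deduce from \eqref{eq:ZPhi} and \eqref{eq:step3} that
\[
|\EE_WF|\le C\eps(1+\Ent W).
\]
The case $\lambda=0$ gives $|\EE F|\le C\eps$. By \eqref{eq:ent} we then have $|\EE_WF|\le C\eps+C\theta|\EE_WF|$. After decreasing $\theta_0$ we conclude that $|\EE_WF|\le C\eps$. Finally, \eqref{eq:herbst} with $|\lambda|=\theta_0/(2\eps)$ proves the proposition.
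\end{proof}

\subsection{Proof of the main results}

Conditioning on the event that the graph is simple increases $L^p$-norms by at most a constant factor. So Propositions \ref{pro:Z} and \ref{pro:F} also hold for $\mathcal P_{n,d}$.

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Apply Lemma \ref{lem:count} with $\beta=1$ to the measure $\E[\mathcal N_{(\cdot)}]/n$. Its hypothesis is Proposition \ref{pro:F}. We obtain
\[
\big\|\E[\mathcal N_I]-n\sigma_\rho(I)\big\|_p\le Cp\log(2+n|I|).
\]
Markov's inequality with $p=t$ gives \eqref{eq:mean}.

To prove \eqref{eq:meansup}, take for $t$ a large multiple of $\log n$. Use a union bound over the $O(n)$ intervals $[-R,E]$ with $E$ in a grid of mesh $1/n$. Between grid points the estimate follows by monotonicity, since $\sigma_\rho$ has a bounded density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $\varsigma=\mathcal N_{(\cdot)}/n-\sigma_\rho$. Proposition \ref{pro:Z} and Lemma \ref{lem:count} with $\beta=1/2$ give
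\[
\|n\varsigma(I)\|_p\le C\big(\sqrt{pn|I|}+p\big).
\]
This implies \eqref{eq:count}. The last statement of the theorem follows from a union bound over the $O(n^2)$ intervals with endpoints in the grid, and from monotonicity.

For \eqref{eq:dkw} it suffices to bound the $L^p$-norm of the supremum for $4\le p\le n$. Divide $[-R,R]$ into $2^j$ equal intervals, for $0\le j\le j_0$, where $2^{j_0}$ is comparable to $n/p$. The maximum of $|\varsigma|$ over the intervals of generation $j$ has $L^p$-norm at most $C2^{j/4}\sqrt{p2^{-j}/n}$. These bounds sum to $C\sqrt{p/n}$.

Every interval $[-R,E]$ is the union of at most one interval from each generation and a part $J$ of an interval $J'$ of generation $j_0$. Moreover, $|\varsigma(J)|\le|\varsigma(J')|+Cp/n$. Hence the supremum in \eqref{eq:dkw} has $L^p$-norm at most $C\sqrt{p/n}$, and Markov's inequality completes the proof.
\end{proof}

\appendix

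\section{Auxiliary results}

\subsection{Short cycles}

\begin{lemma}
\label{lem:cycles}
Let $\cc$ be a set of $N$ sites of $\mathcal F$ that contains the parent of each of its sites of positive depth. For every $\theta$-weight, the probability under $\EE_W$ that $\iota$ is not injective on $\cc$ is at most $Ca^N/n$, where $a$ depends only on $d$.
\end{lemma}

\begin{proof}
To force a given pair $\{h,h'\}$ into a matching, join $h$ with $h'$ and their former partners with each other. This maps the uniform measure to the uniform measure on matchings that contain the pair, and it changes at most four partners. By induction, the conditional expectation of $W$, given that $j$ prescribed pairs are present, is at most $e^{4j}$.

For $j\le n$, the expected number of cycles of length $j$ without the weight is at most
\[
\frac{(nd^2)^j}{(nd-1)(nd-3)\cdots(nd-2j+1)}\le d^{2j}.
\]
This includes loops and double edges. With the weight it is therefore at most $(e^4d^2)^j$.

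If $\iota$ is not injective on $\cc$, then either the edges of $\xi_1$ and $\xi_2$ are within distance $N$ of each other, or one of them is within distance $N$ of a cycle of length at most $N$. Since $\xi$ is uniform and independent of $X$, the claim follows.
\end{proof}

\subsection{From the Green function to the counting function}

\begin{lemma}
\label{lem:count}
Let $\mu$ be a random probability measure on $[-R,R]$, let $p\ge1$ and $\beta\in\{1/2,1\}$, and put $Y(z)=\Im\int(\lambda-z)^{-1}(\mu-\sigma_\rho)(d\lambda)$. Assume that
\[
\|Y(x+iy)\|_p\le C\Big(\frac p{ny}\Big)^\beta\qquad\text{for }|x|\le2R,\quad p/n\le y\le3R .
\]
Then every bounded interval $I$ satisfies
\[
n\|\mu(I)-\sigma_\rho(I)\|_p\le Cp\Big(1+\int_1^{1+n|I|/p}t^{-\beta}dt\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $I\subset[-R,R]$, with endpoints $x_1\le x_2$ and length $l$. We may also assume that $y_0=2p/n\le2R$, since otherwise $n\le Cp$. By the hypothesis and \eqref{eq:wegner}, the quantity
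\[
\Lambda=\sum_{j=1,2}\int\frac{y_0^2}{(\lambda-x_j)^2+y_0^2}\,(\mu+\sigma_\rho)(d\lambda)
\]
satisfies $\|\Lambda\|_p\le Cy_0$. If $l\le y_0$, then $(\mu+\sigma_\rho)(I)\le2\Lambda$ and we are done.

Let $l>y_0$ and put $U(y)=\int_IY(x+iy)\,dx$. As $y\downarrow0$ we have $yU'(y)\to0$. Also $U(0+)=\pi(\mu-\sigma_\rho)(I)+O(\Lambda)$, where the error accounts for atoms at the endpoints. Since $Y$ is harmonic, $U''(y)=\partial_xY(x_1+iy)-\partial_xY(x_2+iy)$. Integration by parts gives
\[
U(0+)=U(l)-lU'(l)+\int_0^ly\,U''(y)\,dy .
\]
The part of the integral with $y\le y_0$ is $O(\Lambda)$, because
\[
\int_0^{y_0}y\,\Big|\partial_x\frac y{x^2+y^2}\Big|\,dy\le C\frac{y_0^2}{x^2+y_0^2}.
\]
For $y\ge y_0$, the gradient estimate on the disc of radius $y/2$ gives $\|\nabla Y(x+iy)\|_p\le Cy^{-1}(p/ny)^\beta$. Hence
\[
\|U(0+)\|_p\le Cy_0+Cl\Big(\frac p{nl}\Big)^\beta+C\int_{y_0}^l\Big(\frac p{ny}\Big)^\beta dy ,
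\]
which implies the claim.
\end{proof}

\end{document}
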